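\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}
\baselineskip 18pt
\title{\bf Connecting Dade's embedding theorem with invariant sets of idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dade showed that each finite solvable group is a subgroup of a monomial group, and Bakshi and Kaur showed that the larger group can be taken to be generalized strongly monomial. This note gives a short and elementary proof of their theorem. It rests on a decomposition of $1$ into orthogonal idempotents of the complex group algebra which is invariant under both conjugation and Galois action, and which passes easily to wreath products. The proof also gives more: the larger group is strongly monomial.
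\end{abstract}

\section{Introduction}
All groups considered here are finite, and characters are taken over $\CC$. Recall that a group is \textit{monomial} when all its irreducible characters can be obtained by inducing linear characters of subgroups. Such groups are solvable, by a theorem of Taketa. Dade showed that nothing more can be said about their subgroups: any solvable group embeds in an iterated wreath product of groups of prime order, and that wreath product is monomial (see \cite{Is}, Theorem 9.7).

Two finer notions come from the study of rational group algebras. Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS} introduced strongly monomial groups, for which the simple components of $\Q G$ can be read from pairs of subgroups. Bakshi and Kaur \cite{BK2} extended this description to the class of generalized strongly monomial groups, which is strictly larger (see \cite{BK1} and Theorem 1 of \cite{BK2}). In Theorem 1 of \cite{BK3} they proved that every solvable group embeds in a group of this larger class. Theirs is the only earlier proof known to us. It follows each irreducible character through Dade's construction together with a chain of subgroups, and verifies normality and orthogonality conditions at each link of the chain. This takes three lemmas, Clifford theory, Gallagher's theorem and two results from \cite{BK2}.

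Our aim is to give a simpler proof. In section 3 we obtain the following, as Theorem \ref{main}:
\begin{quote}
{\it Any finite solvable group embeds in a group which is strongly monomial, and therefore generalized strongly monomial.}
\end{quote}
The induction is carried out on a single set of orthogonal idempotents, which we call a frame, and characters are looked at only at the last step. No chains of subgroups occur, and there is no division into characters which extend and characters which induce. From representation theory we need only the Wedderburn decomposition of a complex group algebra and the definition of an induced module.

Several ingredients are borrowed. The larger group is Dade's, and the embedding is that of Krasner and Kaloujnine \cite{KK}. The commuting actions of $G$ and $\operatorname{Aut}(\CC)$ on idempotents were used in the proof of Theorem 2.1 of \cite{OdRS}, and again in \cite{BK2}. Splitting idempotents along a subnormal series goes back to Berman (see \cite{KP}, Theorem 7.1), and Pradhan \cite{Pr} uses it to study Gelfand--Tsetlin algebras of solvable groups. What is added here is that in a wreath product the splitting can be made invariant under both actions, and that this invariance gives strong monomiality.

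Section 2 fixes the terminology. Section 4, which is not needed for the theorem, shows that frames characterize strongly monomial groups.

\section{Background on idempotents and strongly monomial groups}
For $\alpha\in\CC G$ and $g\in G$, put $\alpha^g=g^{-1}\alpha g$, and let $\Cen_G(\alpha)=\{g\in G\mid \alpha^g=\alpha\}$. The group $\Gamma=\operatorname{Aut}(\CC)$ acts on $\CC G$ through the coefficients. Both $G$ and $\Gamma$ act by ring automorphisms, and the two actions commute.

If $H\leq G$, the primitive central idempotents of $\CC H$ are the elements
$$e(\psi)=\frac{\psi(1)}{|H|}\sum_{h\in H}\psi(h)h^{-1},\qquad \psi\in\Irr(H),$$
and $\CC He(\psi)\cong M_{\psi(1)}(\CC)$. The sum of the $\Gamma$-orbit of $e(\psi)$ is denoted by $e_\Q(\psi)$. If $\lambda$ is a linear character of $H$, then $e(\lambda)$ has support $H$ and
\begin{equation}\label{scalar}
he(\lambda)=\lambda(h)e(\lambda)\quad\text{for all } h\in H.
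\end{equation}
When $\lambda^G$ is irreducible, $(H,\ker\lambda)$ is called a \textit{Shoda pair} of $G$. The idempotent written $\varepsilon(H,\ker\lambda)$ in the literature is $e_\Q(\lambda)$ (\cite{OdRS}, Lemma 1.2).

\begin{defi}\label{strong}{\rm Strongly monomial group (\cite{OdRS}; \cite{BK2}, section 2)}
A Shoda pair $(H,\ker\lambda)$ of $G$ is strong if\\
{\rm(i)} $H\unlhd\Cen_G(e_\Q(\lambda))$;\\
{\rm(ii)} any two different $G$-conjugates of $e_\Q(\lambda)$ are orthogonal.\\
The group $G$ is strongly monomial if each $\chi\in\Irr(G)$ is $\lambda^G$ for some such $\lambda$.
\end{defi}

\begin{defi}\label{gen}{\rm Generalized strongly monomial group (\cite{BK2}, section 2)}
A Shoda pair $(H,\ker\lambda)$ of $G$ is generalized strong if there are subgroups $H=H_0\leq\cdots\leq H_m=G$ such that, for each $i<m$, conditions {\rm(i)} and {\rm(ii)} hold with $H_i$, $\lambda^{H_i}$, $H_{i+1}$ in place of $H$, $\lambda$, $G$. The group $G$ is generalized strongly monomial if each $\chi\in\Irr(G)$ is $\lambda^G$ for some such $\lambda$.
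\end{defi}

\noindent Definition \ref{strong} is the case $m=1$ of Definition \ref{gen}. Thus strongly monomial groups are generalized strongly monomial.

\section{Embedding a solvable group in a strongly monomial group}
The wreath product $A\wr C$ consists of the pairs $((a_c)_{c\in C},x)$, with $a_c\in A$ and $x\in C$, multiplied by the rule $((a_c),x)((b_c),y)=((a_cb_{cx}),xy)$. We will prove the following:

\begin{theorem}\label{main}
Let $G$ be a finite solvable group, and let $1=G_0\unlhd G_1\unlhd\cdots\unlhd G_n=G$ be a series with cyclic factors $C_i=G_i/G_{i-1}$. Then $G$ embeds in
$$(\cdots((C_1\wr C_2)\wr C_3)\wr\cdots)\wr C_n,$$
and this group is strongly monomial. In particular, $G$ embeds in a generalized strongly monomial group.
\end{theorem}

\noindent The property which we carry through the induction is the existence of a frame.

\begin{defi}{\rm Frame}
A frame of a group $G$ is a finite set $E$ of pairwise orthogonal idempotents of $\CC G$, with sum $1$, such that\\
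{\rm(F1)} $E$ is invariant under $G$ and under $\Gamma$;\\
{\rm(F2)} each $e\in E$ equals $e(\lambda)$ for some linear character $\lambda$ of $\Cen_G(e)$.
\end{defi}

\begin{prop}\label{wreath}
If $A$ has a frame and $C$ is cyclic, then $A\wr C$ has a frame.
\end{prop}

\noindent We need two lemmas. The first explains the use of frames, and the second constructs them.

\begin{lemma}\label{use}
A group $G$ which has a frame $E$ is strongly monomial.
\end{lemma}
\noindent{\bf Proof.} Let $V$ be a module affording $\chi\in\Irr(G)$. Since $V=\bigoplus_{e\in E}eV$, we can choose $e\in E$ and $0\neq v\in eV$. Put $H=\Cen_G(e)$ and write $e=e(\lambda)$ as in (F2). By (\ref{scalar}), the line $\CC v$ affords $\lambda$. As $x$ runs over a left transversal of $H$ in $G$, the vectors $xv$ lie in different summands $(xex^{-1})V$. So the sum of the lines $\CC xv$ is direct. It is a nonzero submodule, hence equal to $V$, and therefore $\chi=\lambda^G$.

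Let $O\subseteq E$ be the $\Gamma$-orbit of $e$, whose sum is $e_\Q(\lambda)$. The two actions commute, so each $O^g$ is again a $\Gamma$-orbit in $E$. Different orbits are disjoint, so their sums are orthogonal. This is condition (ii). If $g$ centralizes $e_\Q(\lambda)$, it follows that $O^g=O$. Then $e^g=\sigma(e)$ for some $\sigma\in\Gamma$, and comparing supports gives $H^g=H$. As $H$ itself centralizes $e_\Q(\lambda)$, condition (i) holds too. \qed

\begin{lemma}\label{lift}
Let $N\unlhd G$ with $G/N$ cyclic. If $N$ has a frame $E$ which is invariant under $G$, then $G$ has a frame.
\end{lemma}
\noindent{\bf Proof.} For $e\in E$, put $T_e=\Cen_G(e)$. By (F2), $e$ is a central idempotent of $\CC T_e$, so it is the sum of a unique set $F_e$ of primitive central idempotents of $\CC T_e$. By (F2) and (\ref{scalar}), the elements of $T_e\cap N$ multiply $e$ by scalars. Hence, if $t$ generates $T_e$ modulo $T_e\cap N$, the algebra $\CC T_e\,e$ is spanned by the elements $t^ie$ and is commutative. Thus every member of $F_e$ is $e(\mu)$ for a linear character $\mu$ of $T_e$.

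We claim that $F=\bigcup_{e\in E}F_e$ is a frame of $G$. Since $ef=f=fe$ for $f\in F_e$, the sets $F_e$ are disjoint, and the members of $F$ are pairwise orthogonal with sum $1$. For $g\in G$ and $\sigma\in\Gamma$ we have $T_{e^g}=(T_e)^g$ and $T_{\sigma(e)}=T_e$, so the uniqueness of $F_e$ gives
$$(F_e)^g=F_{e^g},\qquad \sigma(F_e)=F_{\sigma(e)}.$$
This proves (F1). If $g$ centralizes $f\in F_e$, then $f\in F_e\cap F_{e^g}$, and so $e^g=e$. Hence $\Cen_G(f)=T_e$, which proves (F2). \qed

\bigskip
\noindent{\bf Proof of Proposition \ref{wreath}.} Let $E$ be a frame of $A$, let $k=|C|$, and let $B=A^k$ be the base group of $A\wr C$. In $\CC B=(\CC A)^{\otimes k}$, the elements
$$e_1\otimes\cdots\otimes e_k\qquad(e_1,\ldots,e_k\in E)$$
are nonzero, pairwise orthogonal idempotents with sum $1$. They are permuted by $B$ and $\Gamma$, which act factor by factor, and by $C$, which permutes the factors. Write $e_i=e(\lambda_i)$ with $\lambda_i$ a linear character of $H_i=\Cen_A(e_i)$. Then $e_1\otimes\cdots\otimes e_k=e(\lambda_1\times\cdots\times\lambda_k)$, and its centralizer in $B$ is $H_1\times\cdots\times H_k$. So these elements form a frame of $B$ which is invariant under $A\wr C$, and Lemma \ref{lift} applies. \qed

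\bigskip
\noindent{\bf Proof of Theorem \ref{main}.} Put $W_0=1$ and $W_i=W_{i-1}\wr C_i$, so that $W_n$ is the group in the statement. The trivial group has the frame $\{1\}$. Hence $W_n$ has a frame by Proposition \ref{wreath}, and is strongly monomial by Lemma \ref{use}.

For the embedding, choose a representative $t_c\in G_i$ of each coset $c\in C_i$, and write $\bar g$ for the image of $g\in G_i$ in $C_i$. The map
$$g\longmapsto\big((t_c\,g\,t_{c\bar g}^{-1})_{c\in C_i},\ \bar g\big)$$
is an injective homomorphism from $G_i$ to $G_{i-1}\wr C_i$ \cite{KK}. By induction, $G_i$ embeds in $W_i$ for each $i$. \qed

\section{Complements and a question}
Nothing was lost in passing from strong monomiality to frames, since Lemma \ref{use} has a converse.

\begin{prop}\label{converse}
Every strongly monomial group $G$ has a frame.
\end{prop}
\noindent{\bf Proof.} Choose one $\chi$ from each $\Gamma$-orbit in $\Irr(G)$, and write $\chi=\lambda^G$ with $(H,\ker\lambda)$ a strong Shoda pair. Put $e=e(\lambda)$, $\varepsilon=e_\Q(\lambda)$ and $E_\chi=\{\sigma(e)^g\mid\sigma\in\Gamma,\ g\in G\}$.

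To see that different members of $E_\chi$ are orthogonal, it suffices to compare $\sigma(e)$ with $e^g$. If $\varepsilon^g\neq\varepsilon$, then $\sigma(e)e^g=\sigma(e)\varepsilon\varepsilon^ge^g=0$ by (ii). Otherwise $g$ normalizes $H$ by (i), so both are primitive central idempotents of $\CC H$, and they are equal or orthogonal.

The sum of $E_\chi$ is thus a central idempotent of $\CC G$. By Frobenius reciprocity, the only irreducible module not annihilated by $\sigma(e)^g$ is the one affording $\sigma\circ\chi$. So this sum is $e_\Q(\chi)$, and the union of the sets $E_\chi$ consists of orthogonal idempotents with sum $1$. It satisfies (F1) by construction. Finally, $T=\Cen_G(e)$ normalizes $H$ and fixes $\lambda$, so $\langle\lambda^T,\lambda^T\rangle=[T:H]$. As $\lambda^T$ is irreducible, $T=H$, and (F2) follows. \qed

\bigskip
\noindent Together with Proposition \ref{wreath} and Lemma \ref{use}, this yields the following counterpart of Proposition 1 of \cite{BK3}:

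\begin{cor}
If $A$ is strongly monomial and $C$ is cyclic, then $A\wr C$ is strongly monomial.
\end{cor}

\begin{remark}{\rm
In \cite{BK3}, strong Shoda pairs are defined with $N_G(K)$ in place of $\Cen_G(\varepsilon)$, where $K=\ker\lambda$ and $\varepsilon=e_\Q(\lambda)$. The two forms agree (see \cite{OdRS}, Proposition 3.3), and we recall why (i) and (ii) force these subgroups to be equal. An element of $\Cen_G(\varepsilon)$ normalizes $H$ and sends $\lambda$ to a Galois conjugate, so it normalizes $K$. Conversely, let $g\in N_G(K)$. The restrictions of $\lambda$ and $\lambda^g$ to $H\cap H^g$ both have kernel $K$, so $\sigma\circ\lambda$ agrees there with $\lambda^g$ for some $\sigma\in\Gamma$. The coefficient of $1$ in $e(\sigma\circ\lambda)e(\lambda^g)$ is then $|H\cap H^g|/|H|^2\neq0$. Hence $\varepsilon\varepsilon^g\neq0$, and $\varepsilon^g=\varepsilon$ by (ii).}
\end{remark}

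By Theorem \ref{main}, strong monomiality places no restriction on subgroups beyond solvability. For normal subgroups, the following special case of Question 1 of \cite{BK3} is not settled by our argument:
\begin{quote}
Question: If a group of odd order has a frame, must its normal subgroups be monomial?
\end{quote}

\end{document}
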